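\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\re}{Re}

\title[A short proof of the lower bound for $A_4$-quartics]
{A short proof of the lower bound for counting
\texorpdfstring{$A_4$}{A4}-quartic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

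\begin{abstract}
Loughran and Paterson proved that there are $\gg X^{1/2}\log X$ quartic fields
with Galois group $A_4$ and discriminant at most $X$, as Malle's conjecture
predicts. We give a short proof, in which the Cauchy--Schwarz and Jensen
inequalities replace their estimates for sums of cubic characters.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $N(X)$ be the number of isomorphism classes of quartic fields of
discriminant at most $X$ whose Galois closure has group $A_4$. According to
Malle's conjecture \cite{Mal02,Mal04}, this should be asymptotic to a positive
multiple of $X^{1/2}\log X$. We give a new proof of the corresponding lower
bound, which is due to Loughran and Paterson \cite{LP}.

\begin{theorem}\label{thm:main}
We have $N(X)\gg X^{1/2}\log X$ for all sufficiently large $X$.
\end{theorem}

Before \cite{LP}, the best result was Baily's bound $N(X)\gg X^{1/2}$
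\cite{Bai80}. There is also a recent preprint \cite{Density} whose title points
to an asymptotic formula. We have not been able to consult it, and make no use
of it.

As in \cite{Bai80,CT,LP}, we sort the quartic fields by their cubic resolvent.
For a cyclic cubic field $F$ of conductor $q_F$, let $N_F(X)$ be the
contribution to $N(X)$ of the fields with resolvent $F$, and put
\[
D_F(s)=\prod_{p\text{ split in }F}\left(1+\frac{3}{p^s}\right).
\]
This product continues meromorphically past $s=1$, and we write $\rho_F$ for its
residue there. The first ingredient is a cruder form of the estimate for a fixed
resolvent in \cite{LP}. It comes from a single contour integral.

\begin{theorem}\label{thm:fixed}
Uniformly for cyclic cubic fields $F$ and $X\geq 1$, we have
\[
N_F(X)\geq \frac{\rho_F}{48\,q_F}X^{1/2}+O\big(q_F^4X^{3/8}\big).
\]
\end{theorem}

The error term does no harm if $q_F$ is at most a small power of $X$. That this
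range already produces the factor $\log X$ is an observation of Loughran and
Paterson, who trace it to \cite{FLS}. The real difficulty is to show that
$\rho_F$ is not small on average.

\begin{theorem}\label{thm:average}
For all sufficiently large $Q$, we have
\[
\sum_{\substack{F\textnormal{ cyclic cubic}\\ q_F\leq Q}}\frac{\rho_F}{q_F}
\gg\log Q.
\]
\end{theorem}

In \cite[\S\S3--4]{LP} this is deduced from an asymptotic formula for the second
moment of $L(1,\chi)$ over cubic characters, with prescribed ramification. That
formula rests on the cubic residue symbol, a bilinear sieve and a theorem of
Siegel--Walfisz type. We neither recover it nor need it.

Instead, we take the field cut out by the quotient of two independent,
identically distributed random cubic characters. By Cauchy--Schwarz, the two
characters agree at a given prime $p$ with probability at least $1/3-1/p$. So
every prime, however large, splits about as often as it should, or more often.
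Jensen's inequality turns this into a lower bound for the mean of
$D_F(1+\delta)$. The quotient is trivial with probability $O(1/\log Q)$, which
is small enough to let us take $\delta=Q^{-2}$. For such $\delta$ the trivial
estimate suffices to compare $\delta D_F(1+\delta)$ with $\rho_F$.

\subsection{Relation to large values of \texorpdfstring{$L$}{L}-functions}
Dividing one character by another to force the value $1$ at many primes is a
known device. Granville and Soundararajan \cite[\S10]{GS} use it, with the
pigeonhole principle, to find large values of $L(1,\chi)$ for quadratic $\chi$,
and Lamzouri \cite{Lam17} does so for characters of higher order. See
\cite{DKMS,Lam26} for recent related work. Those papers seek extreme values,
whereas we use a weighted form of the device to bound a mean value to within a
constant factor.

\subsection{Overview of the paper}
We count the relevant ideals in \S\ref{sec:ideals} and prove
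Theorem~\ref{thm:average} in \S\ref{sec:average}. In \S\ref{sec:quartic} we turn
ideals into quartic fields and deduce Theorems~\ref{thm:fixed}
and~\ref{thm:main}. Beyond textbook number theory, the only inputs are the
convexity bound \eqref{eq:convexity} and Cohn's count \eqref{eq:Cohn} of cyclic
cubic fields.

\subsection{Notation and conventions}
All implied constants are absolute. The letters $p$ and $\ell$ denote rational
primes, and ``split'' means completely split. We write $\Delta_K$ for the
absolute value of the discriminant of a number field $K$, and $\cN(\fa)$ for the
norm of an ideal. The letter $F$ always denotes a cyclic cubic field, so that
$\Delta_F=q_F^2$. Its class group $\Cl_F$ is written additively, and
$h_2(F)=\#\Cl_F[2]=\#(\Cl_F/2\Cl_F)$.

\section{Ideals of squarefree norm}\label{sec:ideals}

Let $\cS_F$ be the set of integral ideals of $F$ whose norm is a product of
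distinct split primes. For a character $\eta$ of $\Cl_F$ and $\re s>1$, put
\[
D_F(s,\eta)=\sum_{\fa\in\cS_F}\frac{\eta(\fa)}{\cN(\fa)^s}
=\prod_{p\text{ split in }F}\Big(1+p^{-s}\sum_{\fp\mid p}\eta(\fp)\Big).
\]
Thus $D_F(s,1)=D_F(s)$. We compare this series with the Hecke $L$-function
$L(s,\eta)$, which is holomorphic apart from a simple pole at $s=1$ when
$\eta=1$. The convexity bound \cite[Thms.~4 and 5]{Rad}, for a cubic field and
an unramified character, gives
\begin{equation}\label{eq:convexity}
(s-1)L(s,\eta)\ll |s|\,\big(\Delta_F|s|^3\big)^{1/4}
\qquad(3/4\leq\re s\leq 5/4).
\end{equation}

\begin{lemma}\label{lem:continuation}
The function $D_F(s,\eta)$ continues holomorphically to $\re s>1/2$, except for
at most a simple pole at $s=1$ when $\eta=1$. For $3/4\leq\re s\leq 5/4$ it
satisfies
\[
(s-1)D_F(s,\eta)\ll q_F^2\,|s|^{7/4}.
\]
\end{lemma}

\begin{proof}
Consider the Euler product $G(s)=D_F(s,\eta)/L(s,\eta)$. Its factor at an
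unramified prime $p$ is $1+O(p^{-2\re s})$. Indeed, if $p$ is split then the
terms in $p^{-s}$ cancel, and if $p$ is inert then the factor is
$1-\eta((p))p^{-3s}$. At a ramified prime the factor is $1-\eta(\fp)p^{-s}$,
which has modulus at most $2\leq p$. Hence $G$ is holomorphic for $\re s>1/2$,
and $G(s)\ll q_F$ for $\re s\geq 3/4$. Now apply \eqref{eq:convexity}.
\end{proof}

In particular, $(s-1)D_F(s)$ is holomorphic and $O(q_F^2)$ on the disc
$|s-1|\leq 1/4$. Cauchy's estimate for its derivative yields
\begin{equation}\label{eq:residue}
\delta D_F(1+\delta)=\rho_F+O(q_F^2\delta)\qquad(0<\delta\leq 1/8).
\end{equation}

\begin{proposition}\label{prop:ideals}
For $Y>0$, let $M_F(Y)$ be the number of $\fa\in\cS_F$ with $[\fa]\in2\Cl_F$ and
$\cN(\fa)\leq Y$. Then
\[
h_2(F)M_F(Y)\geq \tfrac12\rho_FY+O\big(q_F^4Y^{3/4}\big).
\]
\end{proposition}

\begin{proof}
By orthogonality of characters and Mellin inversion,
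\[
h_2(F)\sum_{\substack{\fa\in\cS_F,\ [\fa]\in2\Cl_F\\ \cN(\fa)\leq Y}}
\left(1-\frac{\cN(\fa)}{Y}\right)
=\sum_{\eta}\frac{1}{2\pi i}\int_{\re s=5/4}
\frac{D_F(s,\eta)\,Y^s}{s(s+1)}\,ds,
\]
where $\eta$ runs over the $h_2(F)$ characters of $\Cl_F/2\Cl_F$. The left side
is at most $h_2(F)M_F(Y)$. In the strip of Lemma~\ref{lem:continuation}, the
integrand is $O(q_F^2Y^{\re s}|s|^{-5/4})$ whenever $|s-1|\geq1/4$. We may
therefore move each integral to $\re s=3/4$, where it is $O(q_F^2Y^{3/4})$. The
only residue is $\rho_FY/2$, from $\eta=1$. Finally, by Minkowski's bound each
ideal class contains an integral ideal of norm at most $q_F$, so
$h_2(F)\leq\#\Cl_F\leq q_F^2\zeta_F(2)\leq q_F^2\zeta(2)^3$.
\end{proof}

\section{The average residue}\label{sec:average}

In this section $Q$ is large. We use Cohn's theorem \cite{Cohn} in the weak form
\begin{equation}\label{eq:Cohn}
\#\{F: q_F\leq Q\}\asymp Q.
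\end{equation}

\subsection{A random cyclic cubic field}
Recall that cyclic cubic fields correspond to conjugate pairs
$\{\chi,\overline\chi\}$ of primitive Dirichlet characters of order $3$. The
field has the same conductor as $\chi$, and $p$ splits in it exactly when
$\chi(p)=1$.

For each prime $\ell\equiv1\bmod3$, fix one character $\chi_\ell$ of order $3$
modulo $\ell$. Let $\cA$ be the set of squarefree positive integers
$a\leq Q^{1/2}$ all of whose prime factors are $1\bmod 3$, and put
\[
\chi_a=\prod_{\ell\mid a}\chi_\ell,\qquad W=\sum_{a\in\cA}\frac1a.
\]
A primitive character of order $3$ and conductor $q\leq Q^{1/2}$ can be written
as $\psi\chi_a\overline{\chi}_b$, where $a,b\in\cA$, $ab\mid q$, and $\psi$ is
one of the three characters of conductor dividing $9$ with $\psi^3=1$. So
\eqref{eq:Cohn} and partial summation give
\begin{equation}\label{eq:W}
3W^2\geq\sum_{q_F\leq Q^{1/2}}\frac1{q_F}\gg\log Q.
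\end{equation}

Given distinct $a,b\in\cA$, write $a=da'$ and $b=db'$ with $d=\gcd(a,b)$. Then
$\chi_{a'}\overline{\chi}_{b'}$ is primitive of order $3$ and conductor
$a'b'\leq Q$. Let $F_{a,b}$ be the associated field. Now choose $a,b\in\cA$
independently at random, each with the law $\PP(a=n)=1/(nW)$.

\begin{lemma}\label{lem:random}
For every cyclic cubic field $F$ and every prime $p$, we have
\begin{align}
\PP(a\neq b\textnormal{ and }F_{a,b}=F)&\leq\frac{4}{q_FW^2},
\label{eq:spread}\\
\PP(a\neq b\textnormal{ and $p$ splits in }F_{a,b})
&\geq\frac13-\frac1p-\frac{2}{W^2}.\label{eq:split}
\end{align}
\end{lemma}

\begin{proof}
The field $F_{a,b}$ determines $\chi_{a'}\overline{\chi}_{b'}$ up to
conjugation, and hence determines $(a',b')$ up to order. As $ab=d^2a'b'$, the
first probability is at most $2\sum_{d\geq1}(d^2q_FW^2)^{-1}$. This proves
\eqref{eq:spread}.

Division by $p$ maps the multiples of $p$ in $\cA$ injectively into $\cA$, so
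$\PP(p\mid a)\leq1/p$. By independence and Cauchy--Schwarz,
\[
\PP\big(\chi_a(p)=\chi_b(p)\neq0\big)
=\sum_{z^3=1}\PP\big(\chi_a(p)=z\big)^2
\geq\frac13\,\PP(p\nmid a)^2\geq\frac13-\frac1p.
\]
On this event, either $a=b$ or $p$ splits in $F_{a,b}$. Since
$\PP(a=b)\leq\zeta(2)/W^2$, we obtain \eqref{eq:split}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:average}}
Let $\delta=Q^{-2}$. Define a random variable by $Z=D_{F_{a,b}}(1+\delta)$ if
$a\neq b$, and $Z=1$ if $a=b$. The positive numbers
$\lambda_p=\log(1+3p^{-1-\delta})$ satisfy
\[
\sum_p\lambda_p=3\log\zeta(1+\delta)+O(1)=3\log\frac1\delta+O(1),
\qquad \sum_p\frac{\lambda_p}{p}\ll1.
\]
Hence, by \eqref{eq:split},
\[
\E[\log Z]\geq\sum_p\left(\frac13-\frac1p-\frac2{W^2}\right)\lambda_p
=\log\frac1\delta-\frac{12\log Q}{W^2}+O(1).
\]
By \eqref{eq:W} the right side is $\log(1/\delta)+O(1)$. Jensen's inequality and
\eqref{eq:spread} now give
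\[
\frac1\delta\ll\exp\big(\E[\log Z]\big)\leq\E[Z]
\leq1+\frac4{W^2}\sum_{q_F\leq Q}\frac{D_F(1+\delta)}{q_F}.
\]
For large $Q$ the term $1$ can be absorbed into the left side, and so
\[
\sum_{q_F\leq Q}\frac{\delta D_F(1+\delta)}{q_F}\gg W^2\gg\log Q.
\]
By \eqref{eq:residue} and \eqref{eq:Cohn}, replacing $\delta D_F(1+\delta)$ by
$\rho_F$ changes this sum by
$O\big(\delta\sum_{q_F\leq Q}q_F\big)=O(\delta Q^2)=O(1)$. \qed

\section{Counting \texorpdfstring{$A_4$}{A4}-quartic fields}\label{sec:quartic}

\subsection{From ideals to fields}
The two lemmas below are the part of the known parametrisation \cite{Bai80,CT}
that a lower bound requires. We include their proofs. Let
$V_F\subset F^\times/F^{\times2}$ be the subgroup of classes whose norm is a
square in $\Q$, and let $\fd_\alpha$ be the relative discriminant of
$F(\sqrt\alpha)/F$.

\begin{lemma}\label{lem:fields}
Each non-trivial $\alpha\in V_F$ gives rise to an $A_4$-quartic field $L$ with
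cubic resolvent $F$ and $\Delta_L=q_F^2\,\cN(\fd_\alpha)$. Each isomorphism
class of fields arises from at most three classes $\alpha$.
\end{lemma}

\begin{proof}
Let $\tau$ generate $\Gal(F/\Q)$. In $V_F$ we have
$\alpha\cdot\tau\alpha\cdot\tau^2\alpha=1$. Also $\tau\alpha\neq\alpha$, since
otherwise $\alpha=\alpha^3=1$. So $\{1,\alpha,\tau\alpha,\tau^2\alpha\}$ is a
Klein four-group whose non-trivial elements are permuted cyclically by $\tau$.
It follows that $E=F(\sqrt\alpha,\sqrt{\tau\alpha})$ is Galois over $\Q$, with
group $C_2^2\rtimes C_3\cong A_4$. Let $L$ be the fixed field of an element of
order $3$. It has Galois closure $E$ and cubic resolvent $F$. As $E/F$ has just
three quadratic subextensions, at most three classes $\alpha$ lead to $L$.

Put $K=F(\sqrt\alpha)$. At elements of order $1,2,3$, the permutation characters
of $A_4$ attached to $L$, $F$ and $K$ take the values
\[
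\pi_L=(4,0,1),\qquad\pi_F=(3,3,0),\qquad\pi_K=(6,2,0).
\]
Thus $\pi_L+\pi_F=\pi_K+1$. The absolute discriminant of a field is the Artin
conductor of its permutation character, so
$\Delta_L\Delta_F=\Delta_K=\Delta_F^2\,\cN(\fd_\alpha)$.
\end{proof}

\begin{lemma}\label{lem:idealstofields}
For $Y>0$ we have $3N_F(64q_F^2Y^2)+1\geq h_2(F)M_F(Y)$.
\end{lemma}

\begin{proof}
Let $\fa$ be counted by $M_F(Y)$, and put $\fa'=\cN(\fa)\fa^{-1}$. This is a
squarefree integral ideal of norm $\cN(\fa)^2$, it determines $\fa$, and its
class lies in $2\Cl_F$. There are therefore $h_2(F)$ ideal classes $[\fb]$ for
which $\fa'\fb^2$ is principal. For each, choose a representative $\fb$ and a
generator $\alpha$ of $\fa'\fb^2$. Since $[F:\Q]$ is odd, we can choose the sign
of $\alpha$ to make its norm positive. That norm is then $\cN(\fa\fb)^2$, so
$\alpha\in V_F$.

By unique factorisation of ideals, the class of $\alpha$ modulo squares
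determines both $\fa'$ and $[\fb]$. We have thus found $h_2(F)M_F(Y)$ distinct
elements of $V_F$, of which at most one is trivial.

Take a non-trivial one. For any prime ideal $\fp$, we may multiply $\alpha$ by a
square to arrange that $v_\fp(\alpha)=v_\fp(\fa')$. The basis $1,\sqrt\alpha$ is
then integral at $\fp$ and has discriminant $4\alpha$. Hence
$\fd_\alpha\mid4\fa'$, and so $\cN(\fd_\alpha)\leq64Y^2$. The result now follows
from Lemma~\ref{lem:fields}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fixed}}
Taking $Y=X^{1/2}/(8q_F)$ in Lemma~\ref{lem:idealstofields} and
Proposition~\ref{prop:ideals} gives
\[
3N_F(X)+1\geq\frac{\rho_F}{16\,q_F}X^{1/2}+O\big(q_F^4X^{3/8}\big).
\]
As $X\geq1$, the error term absorbs the $1$ on the left. \qed

\subsection{Proof of Theorem \ref{thm:main}}
Let $Q=X^{1/40}$. An $A_4$-quartic field has a unique cubic resolvent, so
Theorem~\ref{thm:fixed} and \eqref{eq:Cohn} show that
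\[
N(X)\geq\sum_{q_F\leq Q}N_F(X)
\geq\frac{X^{1/2}}{48}\sum_{q_F\leq Q}\frac{\rho_F}{q_F}
+O\big(Q^5X^{3/8}\big).
\]
The error term is $O(X^{1/2})$. By Theorem~\ref{thm:average}, the main term is
$\gg X^{1/2}\log X$ for all sufficiently large $X$. \qed

\begin{thebibliography}{99}

\bibitem{Bai80} A.~M. Baily,
\emph{On the density of discriminants of quartic fields},
J. reine angew. Math. \textbf{315} (1980), 190--210.

\bibitem{CT} H.~Cohen and F.~Thorne,
\emph{Dirichlet series associated to quartic fields with given cubic resolvent},
Res. Number Theory \textbf{2} (2016), Art.~29.

\bibitem{Cohn} H.~Cohn,
\emph{The density of abelian cubic fields},
Proc. Amer. Math. Soc. \textbf{5} (1954), 476--477.

\bibitem{DKMS} P.~Darbar, B.~Kerr, M.~Munsch and I.~Shparlinski,
\emph{Large values of $L(\sigma,\chi)$ over ratio sets of thin sets of
characters}, arXiv:2604.02960.

\bibitem{FLS} C.~Frei, D.~Loughran and E.~Sofos,
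\emph{Rational points of bounded height on general conic bundle surfaces},
Proc. Lond. Math. Soc. \textbf{117} (2018), 407--440.

\bibitem{GS} A.~Granville and K.~Soundararajan,
\emph{The distribution of values of $L(1,\chi_d)$},
Geom. Funct. Anal. \textbf{13} (2003), 992--1028.

\bibitem{Lam17} Y.~Lamzouri,
\emph{Large values of $L(1,\chi)$ for $k$-th order characters $\chi$ and
applications to character sums}, Mathematika \textbf{63} (2017), 53--71.

\bibitem{Lam26} Y.~Lamzouri,
\emph{A note on large values of Dirichlet $L$-functions for characters of fixed
order at $1/2<\sigma\leq1$}, arXiv:2606.09818.

\bibitem{LP} D.~Loughran and R.~Paterson,
\emph{Lower bounds for counting $A_4$-quartic fields}, arXiv:2510.05248.

\bibitem{Mal02} G.~Malle,
\emph{On the distribution of Galois groups},
J. Number Theory \textbf{92} (2002), 315--329.

\bibitem{Mal04} G.~Malle,
\emph{On the distribution of Galois groups, II},
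Experiment. Math. \textbf{13} (2004), 129--135.

\bibitem{Rad} H.~Rademacher,
\emph{On the Phragm\'en--Lindel\"of theorem and some applications},
Math. Z. \textbf{72} (1959), 192--204.

\bibitem{Density}
\emph{The density of discriminants of $A_4$-quartic fields},
preprint, arXiv:2610.26510 (as cited in arXiv:2612.11480).

\end{thebibliography}

\end{document}
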